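# Inhibition of Two-Body Losses beyond Spin Conservation in the Dissipative Fermi-Hubbard Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite 1D Fermi-Hubbard model with two-body losses, starting from a Mott insulator of uncorrelated, unpolarised spin-1/2 atoms. Spin conservation and the finite speed of propagation would allow the density to fall as fast as $t^{-1/2}$. We prove that losses are inhibited more strongly: for every interaction strength and every loss rate, no decay law $t^{-\alpha}$ with $\alpha>1/3$ is possible. The mechanism is that atoms on a line can reorder their spins only through doubly occupied sites, where they risk being lost. The proof uses the full master equation, without a Zeno limit or a decoupling of spin and charge.

## 1. Introduction

Inelastic collisions can build correlations that protect a quantum gas against further loss [1]. For spin-1/2 fermions, on-site losses remove only singlets, so the total spin is conserved. Foss-Feig et al. [2] deduced that at least about $\sqrt{\pi N_0/2}$ of $N_0$ uncorrelated atoms survive, and identified Dicke states as the steady states in one dimension. Sponselee et al. [3] observed the inhibition of losses with $^{173}$Yb in 1D lattices and described it by a fitted, exponentially decaying loss coefficient.

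How strong the inhibition is in a long chain has remained unclear, since the bound of [2] corresponds to zero density. Spectral results exist for the Liouvillian [4,5], and the dynamics has been analysed for one flipped spin [6] and for two particles [7]. At finite density there are approximate theories for weak [8] and strong losses [9]. The latter fits a law $t^{-1/4}$ at intermediate times for uncorrelated spins and leaves the asymptotic regime open. Finding the density exponent at general couplings is named as an open problem in [7].

The natural rigorous benchmark is the fluctuation argument of Toussaint and Wilczek [10], combined with a light cone. An interval of length of order $t$ carries a magnetisation of order $\sqrt t$ that cannot escape in time $t$. This gives a density of at least order $t^{-1/2}$.

Here we lower the largest possible exponent from $1/2$ to $1/3$, for the two-component version of the model and initial state of [3]. To our knowledge this is the first rigorous bound on the loss dynamics of this state that goes beyond the conservation argument.

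## 2. Model

We set $\hbar=J=1$ and define
$$h_x=-\sum_\sigma(c^\dagger_{x\sigma}c_{x+1\sigma}+\mathrm{h.c.}),\qquad H_0=\sum_xh_x,\qquad d_x=c_{x\downarrow}c_{x\uparrow}.$$
The Hamiltonian is $H_0+U\sum_xd_x^\dagger d_x$ with $U$ real, and the jump operators are $\sqrt\Gamma\,d_x$ with $\Gamma>0$. Even operators evolve with the generator
$$\mathcal LO=i[H_0,O]+\sum_x\big(\gamma\,[d_x^\dagger,O]d_x+\bar\gamma\,d_x^\dagger[O,d_x]\big),\qquad\gamma=\tfrac\Gamma2+iU.\tag1$$

The initial state $\tau$ has one atom per site and maximally mixed spins. We write $\langle O\rangle_t=\tau(e^{t\mathcal L}O)$ and $\|O\|_t^2=\langle O^\dagger O\rangle_t$, and use $\|O\|$ for the operator norm. At site $x$, $n_x$ is the atom number, $\mathbf S_x$ the spin and $\nu_x$ the projector on single occupancy. In the infinite chain, the density $n(t)=\langle n_0\rangle_t$ and the double occupancy $D(t)=\|d_0\|_t^2$ satisfy
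$$\dot n=-2\Gamma D.\tag2$$

Collisions are described by the pair operators
$$\Phi_r^{\sigma\sigma'}(x)=c_{x+r,\sigma'}c_{x\sigma},\qquad\Psi_r^{\sigma\sigma'}(x)=\Phi_r^{\sigma\sigma'}(x-1)+\Phi_r^{\sigma\sigma'}(x).$$
Without superscripts we mean the singlet combination $\uparrow\downarrow-\downarrow\uparrow$. Thus $\Phi_0(x)=2d_x$ and $\Phi_{-r}(x)=\Phi_r(x-r)$. The equations of motion are
$$[H_0,\Phi_r^{\sigma\sigma'}(x)]=\Psi_{r-1}^{\sigma\sigma'}(x+1)+\Psi_{r+1}^{\sigma\sigma'}(x),\qquad\mathcal Ld_x=i\Psi_1(x)-\gamma d_x.\tag3$$
The quantity
$$F(t)=\sum_{\sigma\sigma'}\|\Psi_1^{\sigma\sigma'}(0)\|_t^2$$
measures how often atoms meet, whatever their spins. We call it the collision rate.

## 3. Methods

We use the quasi-locality of nearest-neighbour Lindblad dynamics with bounded terms [11]. Let $O$ be supported on $\Omega$, and let $\mathcal L'$ keep only the terms within distance $\ell$ of $\Omega$. Then
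$$\|e^{t\mathcal L}O-e^{t\mathcal L'}O\|\le C|\Omega|\,\|O\|\,e^{vt-\ell}.\tag4$$
Throughout, $c$, $C$, $v$ and the constants in $\lesssim$ depend only on $U$, $\Gamma$ and an exponent $\beta$ introduced below. For a large parameter $T$ we set
$$t_0=T^3,\qquad a=T^{12},\qquad t_1=T^{48},\qquad L=\lceil T^{120}\rceil .$$

Consider an open chain of $L$ sites and the partial sums $\mathbf W_x=\sum_{y<x}\mathbf S_y$. They can be pictured as a path in spin space, initially a random walk, whose length counts the atoms. Hopping to an empty site only reparametrises the path, as in the infinite-$U$ chain [12]. A loss removes a step together with its reversal. Neither process changes line integrals along the path.

To exploit this, we purify $\tau$ by putting the atom at site $j$ in a singlet with a static reference spin $\mathbf R_j$. With $\mathbf R_{<j}=\sum_{i<j}\mathbf R_i$ and $\chi(\mathbf V)=e^{-\mathbf V^2/a^2}$, we define
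$$\mathbf A(\mathbf W)=-\sum_{j=1}^L\chi(\mathbf R_{<j}+\mathbf W)\,\mathbf R_j,\qquad\mathcal I=\sum_{x=1}^L\mathbf A(\mathbf W_x)\cdot\mathbf S_x.\tag5$$
The operator $\mathcal I$ compares the present path with the initial one at resolution $a$.

We bound $\mathcal I$ by the density, and its rate of change by the dissipation. This follows the scheme of Kohn and Otto for coarsening [13]. The collision rate is then controlled by a lattice many-body version of the interaction Morawetz estimate [14].

## 4. Results

**Theorem.** *Let $U\in\mathbb R$, $\Gamma>0$ and $\beta>4/3$. For every sufficiently large $T$ there is a time $t\in[T,T^{48}]$ with*
$$n(t)>\bar n(t):=t^{-1/3}(\ln t)^{-\beta}.\tag6$$
*In particular, $\limsup_{t\to\infty}t^\alpha n(t)=\infty$ for every $\alpha>1/3$.*

The proof has two parts. The first shows that the gas cannot become very dilute unless losses and collisions have acted together for long enough.

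**Proposition 1.** *For all large $T$,*
$$n(t_0)+a\ln T\;n(t_1)+\ln T\int_{t_0}^{t_1}\sqrt{D(F+D)}\,dt\ \ge\ c>0.\tag7$$

*Proof.* Appendices A and B show that, as $T\to\infty$,
$$|\langle\mathcal I\rangle_{t_1}|/L\lesssim a\ln T\;n(t_1)+o(1),\tag8$$
$$\Big|\frac{d}{dt}\langle\mathcal I\rangle_t\Big|/L\lesssim\ln T\sqrt{D(F+D)}+o(1/t_1)\qquad(t\le t_1),\tag9$$
$$\langle\mathcal I\rangle_{t_0}/L\ge\tfrac12-Cn(t_0)-o(1).\tag{10}$$
Integrating (9) from $t_0$ to $t_1$ gives (7). ∎

The second part, proved in Appendices C and D, shows that a dilute gas collides rarely.

**Proposition 2.** *If $T$ is large and $n\le\bar n$ on $[T,t_1]$, then*
$$\int_t^{2t}F\,ds\lesssim t\,\bar n(t)^2\qquad(t_0\le t\le t_1).\tag{11}$$

*Proof of the theorem.* Suppose that $n\le\bar n$ on $[T,t_1]$. The first two terms of (7) then tend to zero, since $t_1=a^4$. By (2), $\int_t^{2t}D\lesssim\bar n(t)$. Together with (11) and the Cauchy–Schwarz inequality,
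$$\int_t^{2t}\sqrt{D(F+D)}\,ds\lesssim\sqrt{t\,\bar n(t)^3}=(\ln t)^{-3\beta/2}.$$
The range $[t_0,t_1]$ is covered by $O(\ln T)$ such intervals. The last term of (7) is therefore $O((\ln T)^{2-3\beta/2})$, which also tends to zero. This contradicts (7). ∎

The theorem constrains the loss coefficient, defined by $\dot n=-\kappa(t)n^2$ as in [3] up to a constant factor. At the times given by (6),
$$\frac1t\int_0^t\kappa\,ds\le t^{-2/3}(\ln t)^\beta,$$
whereas the conservation argument gives only $t^{-1/2}$. By (4), the theorem also applies to finite tubes. At these times a tube of $N_0=\lceil Ct\rceil$ sites, with $C$ large, still holds at least $cN_0^{2/3}(\ln N_0)^{-\beta}$ atoms on average. This is far above the $\sqrt{N_0}$ of [2].

Proposition 1 also shows where the exponent comes from. If $n\lesssim t^{-\alpha}$ with $\alpha>1/4$ and $F\lesssim t^{-\varphi}$ with $0<\varphi\le1$, then (7) forces $\alpha+\varphi\le1$. The trivial bound $F\lesssim n$ returns $\alpha\le1/2$, and Proposition 2 gives $\alpha\le1/3$. The value $1/4$ fitted in [9] would follow as an upper bound from $F\lesssim n^3$. This is plausible if fast atoms are lost preferentially, but we have not proved it.

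## 5. Conclusions

We have shown that two-body losses in the Fermi-Hubbard chain are inhibited more strongly than spin conservation alone requires. Any power law for the density has exponent at most $1/3$, at all couplings.

The bound holds at some time in every window $[T,T^{48}]$, not at every time, and we give no matching upper bound on the density. The proof concerns a uniform two-component chain. For six components a lost pair is not an SU(6) singlet, so the argument does not apply.

## Appendix A. Size and Rate of Change of the Functional

**Heat kernel.** In every representation of SU(2),
$$\chi(\mathbf V)=\int d\mu\,e^{i\theta\,\mathbf e\cdot\mathbf V},\tag{A.1}$$
where $\mu$ is the heat-kernel probability measure. The axis $\mathbf e$ is uniform, and $\theta\in[0,2\pi]$ has Gaussian tails of width $1/a$. The density of $\mu$ with respect to Haar measure is $O(a^3)$. Splitting the integral at $\sin(\theta/2)=1/a$ gives
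$$\int d\mu\,\sin^{-2}(\theta/2)\lesssim a^2.\tag{A.2}$$

**Tail bound.** Let $\mathbf s$ be an additional spin 1/2, and put $\mathbf B(\mathbf W)=\mathbf A(\mathbf W+\mathbf s)-\mathbf A(\mathbf W)$. Let $Q$ be a Cartesian component of $\mathbf A(\mathbf W_x)/a$ or of $\mathbf B(\mathbf W_x)$. We claim that
$$\|QO\|_t\le C\ln L\,\|O\|_t+L^{-9}\tag{A.3}$$
for all $t$, all states of $\mathbf s$, and all even $O$ on sites $\ge x$ with $\|O\|\le1$.

Apart from multiplicities, $\mathbf W_x$ acts on $\mathcal V=\bigoplus_{S\le L/2}\mathbb C^{2S+1}$, of dimension $q\le(L+1)^2$. Let $\mathrm{tr}$ be the normalised trace over $\mathcal V$, $\mathbf s$ and the reference spins. Put $\chi_j=\chi(\mathbf R_{<j}+\mathbf W_x)$.

We can write $Q=\sum_j\eta_jR_j^b$, where $\eta_j$ is self-adjoint and involves no $\mathbf R_i$ with $i\ge j$. Moreover $\eta_j^2\lesssim a^{-2}\chi_j$. For $\mathbf A/a$ this is immediate. For $\mathbf B$ it holds because adding $\mathbf s$ changes the spin quantum number by $\pm1/2$.

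The $\chi_j$ are functions of nested Casimir operators, so they commute. By (A.1), the partial trace of $\chi_j$ over $\mathbf R_i,\dots,\mathbf R_{j-1}$ has norm at most $\int d\mu\,|\cos(\theta/2)|^{j-i}$. By (A.2), the sum of these bounds over $j\ge i$ is $O(a^2)$. Expanding in ordered products and summing over the largest index first, as in Khas'minskii's lemma [15], gives
$$\mathrm{tr}\Big(\sum_j\chi_j\Big)^k\le k!\,(Ca^2)^k.$$
Hence $\Lambda=\sum_j\eta_j^2$ satisfies $\mathrm{tr}\,e^{c\Lambda}\le2$.

We now remove the reference spins one at a time, starting from the last, with the Golden–Thompson inequality [16]. Each step produces a factor $\cosh(\lambda\eta_j/2)e^{-\lambda^2\eta_j^2/8}\le1$. Thus $\mathrm{tr}\,e^{\lambda Q-\lambda^2\Lambda/8}\le1$ for real $\lambda$. By convexity of the trace exponential,
$$\mathrm{tr}\,e^{\lambda Q/2}\le\tfrac12+\tfrac12\mathrm{tr}\,e^{\lambda^2\Lambda/8}\le2$$
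when $|\lambda|$ is at most a small constant.

The reference spins remain maximally mixed at all times. Any bipartite state obeys $\varrho_{\mathcal VR}\le q\,\mathbb 1_{\mathcal V}\otimes\varrho_R$, so the actual state on the relevant factors is at most $2q^2\,\mathrm{tr}$. The spectral subspace $|Q|>C\ln L$ therefore has weight at most $L^{-20}$ for large $C$. Since $\|Q\|\le L$ and $O$ commutes with $Q$, (A.3) follows.

**Size.** We have $\mathbf S_x=\nu_x\mathbf S_x\nu_x$, so (A.3) with $O=\nu_x$ gives
$$|\langle\mathcal I\rangle_t|\lesssim a\ln L\sum_x\langle\nu_x\rangle_t+1.$$
For $t\le t_1$, local expectation values further than $(v+1)t_1$ from the ends agree with those of the infinite chain up to $O(e^{-t_1})$. This proves (8).

**Rate of change.** All spin operators commute with $d_x$ and $d_x^\dagger$, so only hopping changes $\mathcal I$. The operator $h_x$ commutes with $\mathbf S_x+\mathbf S_{x+1}$. Hence $[h_x,\mathcal I]=[h_x,Y_x]$ with
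$$Y_x=[\mathbf A(\mathbf W_x+\mathbf S_x)-\mathbf A(\mathbf W_x)]\cdot\mathbf S_{x+1}=\nu_x\nu_{x+1}Y_x.$$
On singly occupied sites,
$$h_x\nu_x\nu_{x+1}=-(d_x^\dagger+d_{x+1}^\dagger)\Phi_1(x)\nu_x\nu_{x+1}.$$
Expanding in the two spins gives
$$\Phi_1(x)Y_x=\sum_{\sigma\sigma'}B^{\sigma\sigma'}(\mathbf W_x)\,\Phi_1^{\sigma\sigma'}(x)\nu_x\nu_{x+1},$$
where $B^{\sigma\sigma'}$ is a fixed linear combination of matrix elements of $\mathbf B$ between states of $\mathbf s$. The pair operator leaves site $x$ empty, so $\mathbf W_x$ may be replaced by $\mathbf W_{x+1}$ here. Collecting the two bonds at each site yields
$$\frac d{dt}\langle\mathcal I\rangle=2\,\mathrm{Im}\sum_{x,\sigma\sigma'}\langle d_x^\dagger B^{\sigma\sigma'}(\mathbf W_x)\,\Theta_x^{\sigma\sigma'}\rangle,$$
$$\Theta_x^{\sigma\sigma'}=\Phi_1^{\sigma\sigma'}(x-1)\nu_{x-1}\nu_x+\Phi_1^{\sigma\sigma'}(x)\nu_x\nu_{x+1},$$
with absent bonds omitted at the ends.

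The operator $\Theta_x^{\sigma\sigma'}$ differs from $\Psi_1^{\sigma\sigma'}(x)$ only on states with a doubly occupied site among $x,x\pm1$. In the bulk, therefore, $\|\Theta_x^{\sigma\sigma'}\|_t\lesssim\sqrt{F+D}$ up to exponentially small errors. We apply Cauchy–Schwarz and (A.3) with $O=d_x$. The boundary layers contribute $O(t_1\ln L)=o(L/t_1)$, and (9) follows.

## Appendix B. The Functional at Early Times

We insert (A.1) into (5) and use rotation invariance to take $\mathbf e$ along $z$. Define
$$g_x=e^{i\theta S_x^z},\qquad G_x=\prod_{y<x}g_y,\qquad K_b=\sum_xG_xS_x^b .$$
The $K_b$ resemble the quantum-group generators of spin chains [17]. On the initial singlets $\mathbf R_j$ acts as $-\mathbf S_j$, so
$$\langle\mathcal I\rangle_t=\int d\mu\sum_b\mathcal C_b(t),\qquad\mathcal C_b(t)=\tau(K_b^\dagger e^{t\mathcal L}K_b),\qquad\mathcal C_b(0)=L/4.$$
Since $|\mathcal C_b|\le L^2$, angles $\theta>a^{-3/4}$ contribute $o(1)$. We discard them.

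**Locality of strings.** Let $O$ be even and supported on $\{x,x+1\}$. Let $t\le t_0$ and $\ell=\lceil(v+1)t_0\rceil$, and let $\mathcal L'$ be the restriction to the window of sites within distance $\ell$ of this support. Then
$$e^{t\mathcal L}(G_xO)=G_{x-\ell}\tilde O+\text{error},\qquad\tilde O=e^{t\mathcal L'}(G_{x-\ell}^\dagger G_xO),$$
with an error of norm at most $C\|O\|e^{-t_0}$.

To see this, add a qubit and conjugate by the unitary $|0\rangle\langle0|+|1\rangle\langle1|G_x$. This turns $|1\rangle\langle0|G_xO$ into the local operator $|1\rangle\langle0|O$. It changes the generator only on the bond $(x-1,x)$, so (4) applies, after enlarging $v$ if necessary. Below we omit these exponentially small errors.

Now evaluate $\tau(G_j^\dagger S_j^bG_{x-\ell}\tilde O)$ in the product state $\tau$. It vanishes for $j$ to the right of the window and is at most $\|O\|$ inside it. For $j<x-\ell$ it equals
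$$\tfrac i2\,\delta_{bz}\sin(\theta/2)\cos^{x-\ell-1-j}(\theta/2)\,\tau(\tilde O).$$
Summing over $j$ gives
$$|\tau(K_b^\dagger e^{t\mathcal L}(G_xO))|\lesssim\ell\|O\|+\delta_{bz}|\tau(\tilde O)|/\theta.\tag{B.1}$$

**Transverse components.** As in Appendix A,
$$\mathcal LK_b=\sum_xG_x\,i[h_x,(g_x-1)S_{x+1}^b],$$
and each commutator has norm $O(\theta)$. For $b\ne z$, (B.1) gives
$$|\mathcal C_b(t_0)-L/4|\lesssim L\theta\ell t_0\lesssim La^{-1/4}.$$

**Longitudinal component.** We have $g_x-1=2i\sin(\theta/2)S_x^z-(1-\cos(\theta/2))\nu_x$. Multiplying by $G_x$ and summing over $x$,
$$K_z=\frac{G_{L+1}-1}{2i\sin(\theta/2)}+\frac{\tan(\theta/4)}{2i}\sum_xG_x\nu_x.$$
The first term is conserved. Since $\tau(K_z^\dagger K_z)=L/4$, it contributes at most $\sqrt L/(2\sin(\theta/2))$ to $\mathcal C_z$. By (A.2) its average is $O(a\sqrt L)=o(L)$.

For the second term we use (B.1) with $O=\nu_x$. Here $|\tau(\tilde O)|$ is bounded by the mean of $\nu_x$ in the window dynamics. That mean is at most $n(t_0)$, except at $O(\ell)$ boundary sites. The contribution is therefore $O(L\theta\ell+Ln(t_0)+\ell)$. Adding the three components proves (10).

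## Appendix C. Density Moments and Singlet Amplitudes

From here on the chain is infinite and the hypothesis of Proposition 2 holds.

**Moments.** Let $f(x)=e^{-|x|/t}$ and $X_t=1+\sum_xf(x)n_x$. A hop at $x$ changes $X_t$ by $O(f(x)/t)$, and a loss lowers it by $2f(x)$. Hence
$$\frac d{ds}\langle X_t^3\rangle_s\le\frac Ct\langle X_t^3\rangle_s-2\Gamma\sum_xf(x)\langle X_t^2d_x^\dagger d_x\rangle_s.\tag{C.1}$$

Put $m(t)=\langle X_t^3\rangle_t$, and take $t=ps$ with $p\ge2$. Divide the chain into blocks of length $s$, with atom numbers $N_i$ and moments $y_k=\max_i\langle N_i^k\rangle_s$. Then $X_t\lesssim1+\sum_ie^{-|i|/p}N_i$ and $y_3\lesssim m(s)$.

By (4), $N_i$ factors out of $\langle N_iN_jN_k\rangle_s$ once $i$ is more than a fixed distance from both $j$ and $k$. The error is exponentially small in $s$. Therefore
$$\langle X_t^3\rangle_s\lesssim p^3(1+y_1)^3+p^2y_1y_2+py_3.$$
Since $y_2^2\le y_1y_3$, the middle term is bounded by the other two. Propagating to time $ps$ with (C.1) gives
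$$m(ps)\le C_1\big[p\,m(s)+p^3(1+s\,n(s))^3\big],$$
with $C_1$ independent of $p$.

Fix $p$ such that $2C_1/p\le p^{-2/3}$. For large $T$ and $s\in[T,t_1]$, the ratio $\rho(s)=m(s)/(s\bar n(s))^3$ then obeys
$$\rho(ps)\le p^{-2/3}\rho(s)+C.$$
On $[T,pT]$ the trivial bound $m(s)\lesssim s^3$ gives $\rho\lesssim T^{4/3}$. Iterating yields $\rho(t)\lesssim1$ for $T^3\le t\le t_1$.

Translating $X_t$ by at most $t$ sites changes it by a bounded factor. Translation invariance and (C.1) thus give, for $s\in[t,2t]$ and with $\bar n=\bar n(t)$,
$$\langle X_tn_0\rangle_s\lesssim t\bar n^2,\qquad\int_t^{2t}\langle X_t^2d_0^\dagger d_0\rangle_s\,ds\lesssim t^2\bar n^3.\tag{C.2}$$

**Singlet amplitudes.** Let $\epsilon(s)^2=D(s)+\|\Psi_1(0)\|_s^2+\|\Psi_2(0)\|_s^2$. We show that
$$\int_t^{2t}\epsilon^2\,ds\lesssim n(t/2)\lesssim\bar n(t).\tag{C.3}$$

Two-time correlation functions define a Hilbert space spanned by vectors $|O,s\rangle$, with
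$$\langle O,s|O',s'\rangle=\langle(e^{(s-s')\mathcal L}O^\dagger)O'\rangle_{s'}\qquad(s\ge s').$$
This is the quantum regression formula, which is positive semidefinite by unitary dilation [18]. Translation by one site acts as a unitary $\mathsf U$.

If a local $O$ commutes with all $d_x$, then $\partial_s|O,s\rangle=|\mathcal LO,s\rangle$. Indeed, the squared norm of $|O,s+h\rangle-|e^{h\mathcal L}O,s\rangle$ equals
$$\Gamma\int_0^h\sum_x\|[d_x,e^{h'\mathcal L}O]\|_{s+h-h'}^2\,dh'=O(h^3).$$

Choose a smooth cutoff $0\le\zeta\le1$ supported in $[t/2,3t]$, equal to 1 on $[t,2t]$, with $|\zeta'|\lesssim1/t$. Put $u_r(s)=\zeta(s)|\Phi_r(0),s\rangle$. By (1) and (3),
$$\partial_su_r=i(1+\mathsf U)u_{r-1}+i(1+\mathsf U^{-1})u_{r+1}+\xi_r .$$
The source $\xi_r$ consists of $\zeta'|\Phi_r(0),s\rangle$ and at most two terms with a factor $d_0$ or $d_r$ on the right. By (2), in the $L^2$ norm over time,
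$$\|u_0\|^2+\sup_r\|\xi_r\|^2\lesssim n(t/2).$$

We diagonalise $\partial_s=i\omega$ and $\mathsf U=e^{ik}$, multiply $u_r$ by $e^{-irk/2}$, and absorb phases into $\xi_r$. With $\lambda=2\cos(k/2)\ge0$,
$$\omega u_r=\lambda(u_{r-1}+u_{r+1})+\xi_r,\qquad u_{-r}=u_r .$$
The norm of $\lambda u_r$ is that of $\zeta|\Psi_r(0),s\rangle$. There are two spectral regions.

- Where $|\omega|\ge4\lambda$, the finite quantity $z=\sup_r\|\lambda u_r\|$ satisfies $z\le(2z+\sup_r\|\xi_r\|)/4$. Hence $z\le\sup_r\|\xi_r\|/2$.
- Where $|\omega|<4\lambda\le8$, the equations for $r=0$ and $r=1$ give $2\|\lambda u_1\|\le8\|u_0\|+\|\xi_0\|$ and $\|\lambda u_2\|\le4\|\lambda u_1\|+2\|u_0\|+\|\xi_1\|$.

Together they prove (C.3).

## Appendix D. Bound on the Collision Rate

Fix $t\in[t_0,t_1]$ and write $X=X_t$. Call a function of $s\in[t,2t]$ *harmless* if the integral of its modulus is $O(t\bar n^2)$. By (C.2), (C.3) and $\bar n\sqrt t\ge1$, the following are harmless:
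$$\text{(i) }\langle Xn_0\rangle/t,\qquad\text{(ii) }\langle X^2d_0^\dagger d_0\rangle^{1/2}\epsilon,\qquad\text{(iii) }\epsilon^2+\epsilon\sqrt n.$$
Type (ii) bounds $\langle Xd_0^\dagger d_0\rangle$. Type (iii) bounds $|\langle d_0^\dagger O\rangle|$ for any bounded local $O$ that removes two atoms.

Let $j_x=i\sum_\sigma(c_{x+1\sigma}^\dagger c_{x\sigma}-\mathrm{h.c.})$, so that $\pm j_x\le n_x+n_{x+1}$. Define
$$M=\sum_{x,y}w(x+\tfrac12-y):\!j_xn_y\!:,\qquad w(r)=\mathrm{sgn}(r)\,e^{-|r|/t},$$
where the colons denote normal order. Its expectation value, taken per site, is
$$\langle M\rangle=\sum_{r,\sigma\sigma'}w(r+\tfrac12)\,\mathrm{Im}\langle\Phi_r^{\sigma\sigma'}(0)^\dagger\Psi_{r+1}^{\sigma\sigma'}(0)\rangle .$$

**Hopping.** Equation (3) gives
$$\langle i[H_0,M]\rangle=\sum_r[w(r+\tfrac12)-w(r-\tfrac12)]\,\Pi_r,$$
$$\Pi_r=\sum_{\sigma\sigma'}\Big(\|\Psi_r^{\sigma\sigma'}(0)\|_s^2-\mathrm{Re}\langle\Psi_{r-1}^{\sigma\sigma'}(1)^\dagger\Psi_{r+1}^{\sigma\sigma'}(0)\rangle\Big).$$
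The terms with $r\ne0$ have coefficients $O(f(r)/t)$, and their sum is of type (i). The coefficient at $r=0$ exceeds 1. Since $\Psi_{-1}^{\sigma\sigma'}(1)=-\Psi_1^{\sigma'\sigma}(0)$,
$$\Pi_0\ge F-\|\Psi_1(0)\|_s^2\ge F-\epsilon^2 .$$

**Interaction and loss.** By (1), these contribute $2\,\mathrm{Re}\,\bar\gamma\langle d_0^\dagger[M,d_0]\rangle$. We have
$$[j_0,d_0]=i\Phi_1(0),\qquad[j_{-1},d_0]=-i\Phi_1(-1),\qquad[n_0,d_0]=-2d_0.$$
Define
$$Z=\sum_{|y|\ge3}w(-y)n_y,\qquad\Xi=i\big(\Phi_1(0)-\Phi_1(-1)\big).$$
The terms of $M$ with $x\in\{-1,0\}$ and $|y|\ge3$ give $Z\Xi$ in the commutator, up to type (i). Those with $y=0$ and $|x|\ge3$ are of type (ii). The finitely many remaining terms are of type (iii). This leaves
$$2\,\mathrm{Re}\,\bar\gamma\langle Zd_0^\dagger\Xi\rangle.\tag{D.1}$$

**Cancellation.** The term (D.1) arises because lattice collisions do not conserve current. We cancel it by adding $M'=2\,\mathrm{Re}\langle Zd_0^\dagger\Xi\rangle$ to $\langle M\rangle$.

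The product rule for $\mathcal L$ is exact here. No term of $\mathcal L$ touches both $Z$ and $d_0^\dagger\Xi$, and $\Xi$ commutes with all jump operators. By (3),
$$\dot M'=2\,\mathrm{Re}\big\langle-\bar\gamma Zd_0^\dagger\Xi+Zd_0^\dagger\mathcal L\Xi+(\mathcal LZ)d_0^\dagger\Xi-iZ\Psi_1(0)^\dagger\Xi\big\rangle .$$
The first term cancels (D.1). The second is of type (ii), because $\|\mathcal L\Xi\|_s\lesssim\epsilon$ by (1) and (3).

For the third term, use $\mathcal Ln_y=j_{y-1}-j_y-2\Gamma d_y^\dagger d_y$ and sum by parts. The currents with coefficients $O(f(y)/t)$ give type (i), and the two boundary currents give type (iii). The loss terms are bounded by a constant times $\langle Xd_0^\dagger d_0\rangle$, by translation invariance.

The fourth term equals
$$2\big\langle(Z-Z^+)\,\Phi_1(0)^\dagger\Phi_1(0)\big\rangle,$$
where $Z^+$ is $Z$ shifted one site to the right. Up to type (i), $Z-Z^+$ is a bounded combination of $n_3$ and $n_{-2}$. Now
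$$\Phi_1(0)=\Psi_1(1)-\Psi_1(2)+\Phi_1(2)=\Psi_1(0)-\Psi_1(-1)+\Phi_1(-2).$$
The operator $n_3\Phi_1(2)$ vanishes unless site 3 is doubly occupied, and likewise $n_{-2}\Phi_1(-2)$ for site $-2$. These contributions are therefore $O(\epsilon^2)$.

Altogether,
$$\frac d{ds}\big(\langle M\rangle+M'\big)\ge F-\text{(harmless terms)}.$$
Finally, $|\langle M\rangle|+|M'|\lesssim\langle Xn_0\rangle\lesssim t\bar n^2$ by (C.2). Integrating over $[t,2t]$ proves (11). ∎
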